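\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\partial}
\newcommand{\F}{\mathcal{F}}

\begin{document}

\title{An elementary proof of the symmetry of stable Neumann solutions\\ in unbounded convex domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Nordmann extended the theorem of Casten, Holland and Matano to unbounded convex domains. He showed that stable non-degenerate solutions of a semilinear Neumann problem are constant, and that stable solutions are constant or one-dimensional when the volume of the domain grows at most quadratically. We give a short proof of both statements which needs no elliptic theory. For the second, we add a truncated paraboloid to the absolute value of a directional derivative and insert the sum, suitably cut off, in the stability inequality. The result is a mean value inequality, valid up to the boundary, which shows that a directional derivative vanishing at one point vanishes everywhere.
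\end{abstract}

\paragraph{Keywords:} Stable solutions; Neumann problem; Convex domains; One-dimensional symmetry; Mean value inequality.

\medskip
\noindent\textbf{AMS Class. No:} 35B06, 35B35, 35B53, 35J61.

\tableofcontents

\section{Introduction}

\subsection{Presentation of the problem}

Throughout, $\Omega\subset\R^n$ is a smooth convex domain, bounded or not, with outer unit normal $\nu$, and $f\in C^1(\R)$. We are concerned with solutions of
\begin{equation}\label{eq}
\left\{\begin{aligned}
&-\Delta u=f(u) &&\text{in }\Omega,\\
&\D_\nu u=0 &&\text{on }\D\Omega,\\
&u\in C^3(\overline\Omega),\quad \nabla u\in L^\infty(\Omega).
\end{aligned}\right.
\end{equation}
The second variation of the energy at $u$ is the form
\[
\F(\phi,\psi):=\int_\Omega \big(\nabla\phi\cdot\nabla\psi-f'(u)\phi\psi\big),
\qquad \F(\psi):=\F(\psi,\psi).
\]

\begin{definition}
Let $\lambda_1$ be the infimum of $\F(\psi)$ over all $\psi\in C^1(\overline\Omega)$ with bounded support and $\int_\Omega\psi^2=1$. We call $u$ \emph{stable} when $\lambda_1\geq0$ and \emph{stable non-degenerate} when $\lambda_1>0$. A \emph{pattern} is a stable solution which is not constant. A \emph{stable root} of $f$ is a number $z$ with $f(z)=0$ and $f'(z)\leq 0$.
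\end{definition}

Bounded convex domains carry no pattern, by a theorem of Casten and Holland~\cite{CH} and Matano~\cite{M}. Nordmann~\cite{N} obtained two extensions to unbounded domains, Theorems~\ref{thA} and~\ref{thB} below. The aim of this note is to prove both, under their original hypotheses, by an elementary argument.

\subsection{Context and references}

The substantial case is the degenerate one, $\lambda_1=0$. There are three established approaches to results of this kind.

The proof in~\cite{N} follows the method of Berestycki, Caffarelli and Nirenberg~\cite{BCN} and of Ghoussoub and Gui~\cite{GG}. It first constructs a positive generalized principal eigenfunction $\varphi$. This takes an exhaustion by mixed boundary value problems, the Krein--Rutman theorem, and Harnack and Schauder estimates up to the boundary. A Liouville theorem then shows that the quotients $\D_{x_i}u/\varphi$ are constant. The linear theory is developed further in~\cite{N2}.

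A second approach uses the geometric Poincar\'e inequality of Sternberg and Zumbrun~\cite{SZ}. It shows that the level sets are flat where $\nabla u\neq0$, and the critical set must then be dealt with separately. It is carried out in~\cite{FSV} in the whole space, in~\cite{FMV} on manifolds (with the help of a positive solution of the linearized equation), and in~\cite{DPV} for the Neumann problem in bounded domains with positively curved boundary.

The third approach is the closest to ours. Pinchover~\cite{P} recovers the Liouville theorem of~\cite{BCN} by cutting off the positive part of a subsolution, which yields a sequence along which the quadratic form tends to zero. He concludes with the ground state alternative of Pinchover and Tintarev~\cite{PT}. That theory is formulated for test functions supported inside the domain, whereas here the values on $\D\Omega$ are needed to identify the shape of $\Omega$.

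We use the same kind of sequence, but replace the theory behind it by one explicit perturbation. No positive solution is constructed and no level set is examined. Nor do we invoke a maximum principle, the Hopf lemma, unique continuation, or any elliptic estimate. The tools are the divergence theorem and a first order differential inequality.

\subsection{Main results}

We write $B_R(x_0)$ for the open ball of radius $R$ centered at $x_0$, and $B_R:=B_R(0)$. The domain $\Omega$ is a \emph{straight cylinder} if $\Omega+\R e=\Omega$ for some unit vector $e$, that is, if $\Omega=\R\times\omega$ in suitable orthonormal coordinates.

\begin{theorem}[\cite{N}]\label{thA}
Every stable non-degenerate solution of~\eqref{eq} is constant.
\end{theorem}

In the degenerate case, patterns such as $\tanh(x_1/\sqrt2)$ for $f(u)=u-u^3$ do occur in straight cylinders. Under a bound on the volume, all patterns are of this type.

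\begin{theorem}[\cite{N}]\label{thB}
Let $u$ be a stable solution of~\eqref{eq}, and suppose that
\begin{equation}\label{growth}
|\Omega\cap B_R|=O(R^2)\qquad\text{as }R\to+\infty.
\end{equation}
\begin{enumerate}
\item If $u$ is not constant, then $\Omega$ is a straight cylinder and $u$ is flat and monotone. More precisely, there is a unit vector $e$ such that $\Omega+\R e=\Omega$ and $u(x)=g(x\cdot e)$, with $g'>0$ on $\R$.
\item If $u$ is bounded, then $z^-:=\inf u$ and $z^+:=\sup u$ are stable roots of $f$, and $\int_{z^-}^{z^+}f=0$.
\end{enumerate}
\end{theorem}

Thus a bounded pattern connects the stable roots $g(\pm\infty)=z^\pm$. The proof also shows that~\eqref{growth} can be weakened by a logarithm in every convex domain (Remark~\ref{remlog}).

\subsection{Outline of the paper}

Section~\ref{secprelim} contains the classical inequality on which both theorems rest. Theorem~\ref{thA} is deduced from it in Section~\ref{secA}. We prove the mean value inequality in Section~\ref{secmean} and Theorem~\ref{thB} in Section~\ref{secB}. Section~\ref{secrem} records what the same proofs give under weaker hypotheses.

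\section{Preliminaries: the classical inequality in convex domains}\label{secprelim}

By a \emph{test function} we mean a Lipschitz function on $\overline\Omega$ with bounded support. It need not vanish on $\D\Omega$. Extending such a function to $\R^n$ and mollifying, we see that for a stable solution
\begin{equation}\label{stab}
\F(\psi)\geq\lambda_1\int_\Omega\psi^2\geq0\qquad\text{for every test function }\psi.
\end{equation}
The next lemma is the computation of~\cite{CH,M}, localized as in~\cite{N}.

\begin{lemma}\label{lembasic}
Let $u$ solve~\eqref{eq}, and let $u_1,\dots,u_n$ be its partial derivatives in any orthonormal basis. For every test function $\eta$,
\begin{equation}\label{basic}
\sum_{i=1}^n\F(\eta u_i)\leq\int_\Omega|\nabla u|^2|\nabla\eta|^2.
\end{equation}
\end{lemma}

\begin{proof}
Multiply $-\Delta u_i=f'(u)u_i$ by $\eta^2u_i$ and integrate by parts. Since $|\nabla(\eta u_i)|^2=\nabla u_i\cdot\nabla(\eta^2u_i)+u_i^2|\nabla\eta|^2$, we get
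\[
\F(\eta u_i)=\int_\Omega u_i^2|\nabla\eta|^2+\int_{\D\Omega}\eta^2u_i\,\D_\nu u_i.
\]
It remains to check that $\sum_iu_i\D_\nu u_i\leq0$ at each $x\in\D\Omega$. The field $\nabla u$ is tangent to $\D\Omega$, so there is a curve $\gamma$ in $\D\Omega$, defined near $t=0$, with $\gamma(0)=x$ and $\gamma'=\nabla u(\gamma)$. By convexity, $\nu(x)\cdot\gamma(t)$ is maximal at $t=0$. Hence, at the point $x$,
\[
0\geq\nu\cdot\gamma''(0)=\nu\cdot D^2u\,\nabla u=\sum_{i=1}^nu_i\,\D_\nu u_i.\qedhere
\]
\end{proof}

\section{Patterns in unbounded domains}

\subsection{Non-degenerate patterns -- proof of Theorem~\ref{thA}}\label{secA}

We use an exponential weight, a familiar device for bounding the bottom of the spectrum (see~\cite{B}). Let $u$ be a pattern. For $a,\delta>0$, take $\eta:=(e^{-a|x|}-\delta)_+$, so that $|\nabla\eta|\leq ae^{-a|x|}$. By~\eqref{stab} and~\eqref{basic},
\[
\lambda_1\int_\Omega\eta^2|\nabla u|^2\leq a^2\int_\Omega e^{-2a|x|}|\nabla u|^2.
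\]
The integral on the right is finite because $\nabla u$ is bounded, and positive because $u$ is not constant. The integral on the left increases to it as $\delta\downarrow0$. Therefore $\lambda_1\leq a^2$ for all $a>0$, and $\lambda_1=0$.\qed

\subsection{A mean value inequality, or the sign of the derivatives}\label{secmean}

The following lemma is the heart of the proof of Theorem~\ref{thB}.

\begin{lemma}\label{lemmean}
Assume~\eqref{growth} and let $u$ be a stable solution of~\eqref{eq}. For every unit vector $e$, every $x_0\in\overline\Omega$ and every $R>0$,
\begin{equation}\label{mean}
\frac1{|B_R|}\int_{\Omega\cap B_R(x_0)}|\D_eu|\leq \exp\Big(\frac{KR^2}{4}\Big)\,|\D_eu(x_0)|,
\qquad K:=\sup_{\Omega\cap B_R(x_0)}|f'(u)|.
\end{equation}
In particular, if $\D_eu$ vanishes at one point of $\overline\Omega$, then it vanishes identically.
\end{lemma}

\begin{proof}
Condition~\eqref{growth} does not depend on the origin, so we take $x_0=0$. Set $\Omega_r:=\Omega\cap B_r$ and $w:=|\D_eu|$, a locally Lipschitz function on $\overline\Omega$.

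\medskip
\noindent\textbf{Step 1. The cut-off.}
Let $\chi_j:=\min\{1,(2-2^{-j}|x|)_+\}$ for $j\geq1$. The gradient of $\chi_j$ has norm $2^{-j}$ on the annulus $\{2^j<|x|<2^{j+1}\}$ and vanishes almost everywhere else. By~\eqref{growth}, $\int_\Omega|\nabla\chi_j|^2\leq C$ with $C$ independent of $j$. As the annuli are disjoint, the usual logarithmic cut-off, in the form $\eta_k:=\frac1k\sum_{j=k+1}^{2k}\chi_j$, satisfies
\begin{equation}\label{cutoff}
\eta_k=1\ \text{ on }B_{2^k},\qquad \int_\Omega|\nabla\eta_k|^2\leq\frac Ck.
\end{equation}
Apply Lemma~\ref{lembasic} in a basis containing $e$. Every term on the left of~\eqref{basic} is nonnegative by stability, and taking an absolute value does not change $\F$. Thus
\begin{equation}\label{null}
0\leq\F(\eta_kw)=\F(\eta_k\D_eu)\leq\int_\Omega|\nabla u|^2|\nabla\eta_k|^2\xrightarrow[k\to+\infty]{}0.
\end{equation}

\noindent\textbf{Step 2. The perturbation.}
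Fix $0<r\leq R$ and $t>0$, and let $\psi:=\frac12(r^2-|x|^2)_+$. For large $k$ we have $\eta_k=1$ on $B_r$, so
\[
0\leq\F(\eta_kw+t\psi)=\F(\eta_kw)+2t\,\F(w,\psi)+t^2\F(\psi).
\]
Let $k\to+\infty$, divide by $t$, and let $t\downarrow0$. This gives $\F(w,\psi)\geq0$. Since $\nabla\psi=-x$ in $B_r$ and $0\leq\psi\leq r^2/2$, it follows that
\begin{equation}\label{radial}
\int_{\Omega_r}x\cdot\nabla w\leq-\int_{\Omega_r}f'(u)w\psi\leq\frac{Kr^2}2\,m(r),
\qquad\text{where } m(r):=\int_{\Omega_r}w.
\end{equation}

\noindent\textbf{Step 3. Integration.}
The function $m$ is Lipschitz on $[0,R]$, with $m'(r)=\int_{\Omega\cap\D B_r}w$ for almost every $r$. The set $\Omega_r$ is convex and its closure contains $0$. Its outer normal therefore satisfies $x\cdot\nu\geq0$ almost everywhere on $\D\Omega_r$, and $x\cdot\nu=r$ on $\Omega\cap\D B_r$. The divergence theorem for the field $wx$, together with~\eqref{radial}, gives for almost every $r\leq R$
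\[
r\,m'(r)\leq\int_{\D\Omega_r}w\,x\cdot\nu
=n\,m(r)+\int_{\Omega_r}x\cdot\nabla w
\leq\Big(n+\frac{Kr^2}2\Big)m(r).
\]
Hence $\exp(-Kr^2/4)\,m(r)/|B_r|$ is nonincreasing on $(0,R]$. It is bounded by $\sup_{\Omega_r}w$, which tends to $w(0)$ as $r\downarrow0$. This proves~\eqref{mean}. The last assertion follows because $R$ is arbitrary.
\end{proof}

Passing to the absolute value is the textbook way of showing that a first eigenfunction has a sign, and~\eqref{null} is a null sequence in the spirit of~\cite{P,PT}. Step~3 is the classical proof of the mean value inequality for superharmonic functions~\cite[Theorem~2.1]{GT}. What matters here is that convexity gives the additional boundary term the right sign for every center in $\overline\Omega$ and every radius. Interior and boundary points are therefore treated together.

\subsection{Possibly degenerate patterns -- proof of Theorem~\ref{thB}}\label{secB}

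Suppose that $\nabla u(x_0)\neq0$ for some $x_0\in\Omega$, and let $e:=\nabla u(x_0)/|\nabla u(x_0)|$. By Lemma~\ref{lemmean}, the derivatives of $u$ in directions orthogonal to $e$ vanish identically, since they vanish at $x_0$. By the same lemma, $\D_eu$ has no zero in $\overline\Omega$, so it is positive there. Thus $\nabla u=(\D_eu)\,e$, and the Neumann condition gives $e\cdot\nu=0$ on $\D\Omega$.

Now $\Omega$ is the intersection of its open supporting half-spaces (or is $\R^n$), and each of these is invariant under translations along $e$. Hence $\Omega+\R e=\Omega$. The sections of $\Omega$ orthogonal to $e$ are convex, so $u(x)=g(x\cdot e)$, where $g\in C^3(\R)$ satisfies $g'>0$ and $-g''=f(g)$. This proves the first statement.

Suppose moreover that $u$ is bounded, so that $g(\pm\infty)=z^\pm$. The quantity $\frac12(g')^2+\int_0^gf$ is constant. Thus $g'$ has limits at $\pm\infty$, and they are zero because $g$ is bounded. Comparing the two ends gives $\int_{z^-}^{z^+}f=0$. Next, $g''$ tends to $-f(z^\pm)$ and $g'$ is bounded, so $f(z^\pm)=0$. If $f'(z^+)>0$, then $(g')''=-f'(g)g'<0$ near $+\infty$. This is impossible, since a positive concave function on a half-line cannot tend to $0$ at infinity. Hence $f'(z^+)\leq0$, and likewise $f'(z^-)\leq0$.

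Finally, if $u$ is a constant $z$, then $f(z)=0$. Stability and~\eqref{cutoff} give $f'(z)\int_\Omega\eta_k^2\leq C/k$ for all $k$, whence $f'(z)\leq0$. The second statement holds in this case too.\qed

\subsection{Further remarks}\label{secrem}

In the two remarks below, $u$ is a pattern whose gradient is not assumed to be bounded.

\begin{remark}
Section~\ref{secA} shows that $\lambda_1\leq a^2$ whenever $a>0$ and $e^{-a|x|}\nabla u\in L^2(\Omega)$. In particular, Theorem~\ref{thA} holds for gradients of subexponential growth. The bound is sharp. For the example $u(x)=e^x$, $f(u)=-u$, $\Omega=\R$ given in~\cite{N}, we have $\lambda_1=1$ and every $a>1$ is admissible.
\end{remark}

\begin{remark}\label{remlog}
For a pattern, \eqref{growth} and the bound on $\nabla u$ serve only to obtain the limit in~\eqref{null}. Both can be replaced by
\[
\int_{\Omega\cap B_R}|\nabla u|^2=O(R^2\log R).
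\]
Indeed, this gives $\int_\Omega|\nabla u|^2|\nabla\chi_j|^2\leq Cj$. For $k\geq2$, take
\[
\eta_k:=\frac1{S_k}\sum_{j=k+1}^{k^2}\frac{\chi_j}{j},\qquad S_k:=\sum_{j=k+1}^{k^2}\frac1j .
\]
Then $\eta_k=1$ on $B_{2^k}$ and $\int_\Omega|\nabla u|^2|\nabla\eta_k|^2\leq C/S_k\to0$. Logarithmic improvements of this kind appear in~\cite{N} for a particular class of domains, and in~\cite{FMV} for manifolds without boundary.
\end{remark}

\end{document}
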